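\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\title[The $n/d$ problem with reflection symmetry]{The $n/d$ problem for polynomials with reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
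Let $f$ be a polynomial in $n$ variables with multiplicity $d>0$ at the origin. We prove that $-n/d$ is a root of its Bernstein--Sato polynomial if $f$ is semi-invariant under a finite irreducible linear group containing a reflection, or if $f$ is an invariant of a simple Lie algebra. We also obtain roots from the facets of the Newton polyhedron with no nondegeneracy assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f$ be a nonzero polynomial on $\C^n$ with multiplicity $d>0$ at the origin, and let $b_f$ be its Bernstein--Sato polynomial. Blowing up the origin produces the candidate root $-n/d$. It is an open problem to decide for which $f$ this candidate is a root. Budur, Musta\c{t}\u{a}, and Teitler conjectured that it is one for central essential indecomposable hyperplane arrangements, and reduced the strong monodromy conjecture for arrangements to this statement \cite{BMT}. Their conjecture was proved for Weyl arrangements by Bapat and Walters \cite{BW}, for tame arrangements by Walther \cite{Wal}, and in general by Davis and Yang \cite{DY}. For cones over hypersurfaces with weighted homogeneous isolated singularities, see \cite{BV,Sai}. A theorem of Budur, Shi, and Zuo gives the root whenever the exceptional divisor of the blowup survives on the log canonical modification of $f$, a condition that forces $n\le d$ \cite[Theorem~1.3]{BSZ}.

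Our main result solves the problem under a hypothesis on the symmetries of $f$ alone. Nothing is assumed about $d$ or about the singularities. A \emph{reflection} is a linear map of finite order whose fixed space is a hyperplane, and $f$ is \emph{semi-invariant} under a group if each element multiplies it by a constant.

\begin{theorem}\label{thm:main}
Let $W\subset\mathrm{GL}_n(\C)$ be a finite irreducible group containing a reflection. If a nonzero polynomial $f$ is semi-invariant under $W$ and has multiplicity $d>0$ at the origin, then $b_f(-n/d)=0$.
\end{theorem}

\begin{theorem}[Invariants of simple Lie algebras]\label{thm:lie}
Let $\fg$ be a complex simple Lie algebra. If a nonzero polynomial $f$ on $\fg$ is invariant under the adjoint group and has multiplicity $d>0$ at the origin, then $b_f(-\dim\fg/d)=0$.
\end{theorem}

Recall that $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ such that $b(s)f^s\in\Dscr[s]f^{s+1}$. We write $b_{f,0}$ for the analogous polynomial of the analytic germ at the origin. It divides $b_f$.

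For example, the $k$-th elementary symmetric polynomial on the hyperplane $x_0+\dots+x_n=0$ has the root $-n/k$ for $2\le k\le n+1$. The determinant on traceless $m\times m$ matrices has the root $-(m^2-1)/m$. Irreducibility cannot be dropped: the symmetric polynomial $(x+y)(x-y)^4$ has all its roots in $\frac14\Z$. We do not know whether the reflection can be dropped, and we do not solve the problem for arbitrary $f$.

Weighted blowups lead to the same question for the facets of the Newton polyhedron. Loeser showed that a facet gives a root if $f$ is Newton nondegenerate and satisfies nonresonance conditions \cite{Loe}. In the next theorem the coefficients of $f$ may be arbitrarily degenerate.

\begin{theorem}[Newton facets of degenerate polynomials]\label{thm:newton}
Let $f$ be a nonzero polynomial with $f(0)=0$. Consider a facet of its Newton polyhedron at the origin, lying on $\sum_iw_iu_i=N$ with $w_i\ge0$ and $N>0$, and put $\alpha=\sum_iw_i/N$.
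\begin{enumerate}
\item If $f\in\C[x_1^{k_1},\dots,x_n^{k_n}]$ with all $k_i\ge2$, then $b_f(-\alpha)=0$.
\item Suppose that $b_{f|_L,0}$ has no root in $-\alpha+\Z$ for any coordinate subspace $L\ne\C^n$ with $f|_L\ne0$. Then $b_{f,0}(-\alpha)=0$.
\end{enumerate}
\end{theorem}

The polynomial $x_1+x_2$ shows that some hypothesis is necessary. The condition in (2) differs from Loeser's, so (2) complements his theorem and does not contain it.

\subsection{Adding mirrors to the boundary}
Let $X$ be a smooth irreducible quasi-projective complex variety of dimension $n$, let $f\in\OO_X(X)$ be nonzero with divisor $D$, and let $A$ be an auxiliary reduced divisor. Put $\Delta=(D+A)_{\rm red}$. By \cite[Theorem~1.1]{OX}, the pair $(X,\Delta)$ has a log canonical modification $\pi:S\to X$. This is a projective birational morphism, an isomorphism off $\Delta$, such that $(S,\Delta_S)$ is log canonical and $K_S+\Delta_S$ is $\pi$-ample, where $\Delta_S=(\pi^*\Delta)_{\rm red}$. Borrowing a term from \cite{BSZ}, we say that the components of $\Delta_S$ are \emph{retained by $\Delta$}. For a prime divisor $G$ over $X$, write $\nu_G$ for its log discrepancy with respect to $X$, and $N_G=\ord_G(f)$.

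If a finite group acts on $X$, a \emph{mirror} is a codimension-one component of the fixed locus of a group element.

\begin{theorem}[Bernstein--Sato roots from mirrors]\label{thm:mirror}
Let a finite group $W$ act on $X$, let $f$ be semi-invariant, and let $A$ be the union of the mirrors. If $G$ is retained by $(D+A)_{\rm red}$ and $N_G>0$, then
\[
 b_f\!\left(-\frac{\nu_G}{N_G}\right)=0 .
\]
\end{theorem}

The case of the trivial group is \cite[Theorem~1.3]{BSZ}. In general the mirrors enter the hypothesis but not the conclusion. They make more divisors retained, and the resulting roots need not lie in $[-1,0)$.

\medskip
\noindent\textbf{Overview.} Section~\ref{sec:retained} finds retained divisors when $A$ is a hyperplane arrangement. Explicit logarithmic forms show that every facet of a suitable Newton polyhedron gives one, whatever the coefficients of $f$.

Section~\ref{sec:zeta} attaches to a divisor retained by $\Delta$ an archimedean zeta integral with a pole at $-\nu_G/N_G$. Here we use the technique of \cite[\S\S4--5]{BSZ}: a residue class is nonzero by logarithmic Akizuki--Nakano vanishing, and duality supplies a rational test function that detects it. Our test function has poles on $A$ as well as on $D$, so the integral is a principal value along $A$.

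The new difficulty is that integration by parts now leaves boundary terms on $A$, and a pole need not come from a root of $b_f$. Section~\ref{sec:average} removes these terms by averaging the Bernstein identity, since invariant vector fields are tangent to the mirrors. This proves Theorem~\ref{thm:mirror}, and with it Theorems~\ref{thm:main} and~\ref{thm:newton}(1). Restricting the averaged identity to a Cartan subalgebra proves Theorem~\ref{thm:lie}. In Section~\ref{sec:boundary} there is no group. The boundary terms remain, and we locate their poles to obtain Theorem~\ref{thm:newton}(2).

\section{Divisors retained by an arrangement}\label{sec:retained}

We recognize retained divisors without constructing $S$. Call a rational $n$-form \emph{elementary} if it is a wedge of forms $d\log u$ and $dz$, with $u$ a unit on $X\setminus\Delta$ and $z$ regular on $X$.

\begin{lemma}\label{lem:criterion}
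Let $G$ be a prime divisor over $X$ with center in $\Delta$. Let $\tau_0,\dots,\tau_r$ be elementary forms such that $\tau_0$ has a pole along $G$. Suppose that the restrictions to $G$ of the ratios $\tau_j/\tau_0$ and of the regular functions on $X$ generate a field of transcendence degree $n-1$. Then $G$ is retained by $\Delta$.
\end{lemma}

\begin{proof}
Choose a log resolution $p:Y\to S$ of $(S,\Delta_S)$ that contains $G$ and is an isomorphism off $\Delta_S$. Let $E$ be the reduced inverse image of $\Delta_S$. Elementary forms are sections of $K_Y+E$, and hence of $K_S+\Delta_S$. Take $m>0$ with $m(K_S+\Delta_S)$ Cartier.

The divisor $K_Y+E-p^*(K_S+\Delta_S)$ is effective by log canonicity, and $\tau_0$ generates $\OO_Y(K_Y+E)$ at the generic point of $G$. It follows that $\tau_0^m$ generates $\OO_S(m(K_S+\Delta_S))$ at the generic point of $p(G)$. The functions $(\tau_j/\tau_0)^m$ are therefore regular there, and their restrictions to $G$ come from $p(G)$. By hypothesis $\dim p(G)=n-1$. Since $S$ is normal, $G$ is the divisor $p(G)\subset\Delta_S$.
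\end{proof}

\begin{lemma}\label{lem:hessian}
Let $K$ be a field of characteristic zero, and let $g\in K[x_1,\dots,x_k]$ have a Newton polytope of dimension $r$. Then the functions $\theta_i=x_i\partial_ig/g$ generate a field of transcendence degree at least $r$ over $K$.
\end{lemma}

\begin{proof}
Fix a linear function $\ell$ on $\R^k$ that is injective on $\Z^k$. Let $cx^{u}$ be the term of $g$ with $\ell(u)$ smallest, and expand
\[
 \log\bigl(g/cx^{u}\bigr)=\sum_{m\in\Sigma}c_mx^m,\qquad c_m\ne0 .
\]
Only finitely many $m\in\Sigma$ have $\ell(m)$ below a given bound. Exponentiating shows that $\Sigma$ spans the direction space of the Newton polytope. Choose $r$ coordinates onto which this space projects isomorphically.

The matrix $(x_j\partial_j\theta_i)$ has entries $\sum_mc_mm_im_jx^m$. By the Cauchy--Binet formula, its principal minor in the chosen coordinates is
\[
 \sum_{\{m^1,\dots,m^r\}\subset\Sigma}\det(m^1,\dots,m^r)^2\,c_{m^1}\cdots c_{m^r}\,x^{m^1+\dots+m^r}.
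\]
The values of $\ell$ on $\Sigma$ are distinct, so the greedy algorithm gives the unique basis in $\Sigma$ with smallest $\ell$-sum. Its term cannot cancel. The minor is nonzero, and the Jacobian criterion applies.
\end{proof}

Let $A$ be a central hyperplane arrangement in $V=\C^n$, and choose a linear equation for each hyperplane. Divide these linear forms into the connected components $\Lambda_1,\dots,\Lambda_k$ of their matroid. Thus two distinct forms lie in the same $\Lambda_i$ exactly when some minimal linearly dependent set contains both, and the spans $V_i^*$ of the $\Lambda_i$ are in direct sum \cite[Chapter~4]{Ox}. Write
\[
 V^*=V_0^*\oplus V_1^*\oplus\dots\oplus V_k^*,\qquad n_i=\dim V_i^* .
\]
The degrees in $V_1^*,\dots,V_k^*$ define a $\Z^k$-grading of $\C[V]$. Let $P(f)\subset\R^k$ be the sum of $\R_{\ge0}^k$ and the convex hull of the degrees occurring in $f$.

For a primitive vector $w\in\Z_{\ge0}^k$, let $G_w$ be the toric divisor giving weight $w_i$ to $V_i^*$ and weight zero to $V_0^*$. It has
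\begin{equation}\label{eq:toric}
 \nu_{G_w}=\sum_iw_in_i,\qquad N_{G_w}=\min_{u\in P(f)}\langle w,u\rangle .
\end{equation}

\begin{lemma}\label{lem:facet}
If $w$ is normal to a facet of $P(f)$, then $G_w$ is retained by $(D+A)_{\rm red}$.
\end{lemma}

\begin{proof}
Let $z$ be a basis of $V_0^*$ and $dz$ the wedge of its differentials. For a set $B$ consisting of a basis from each $\Lambda_i$, put $\tau_B=dz\wedge\bigwedge_{l\in B}d\log l$. This is a constant volume form divided by $\prod_{l\in B}l$, so it has a simple pole on $G_w$ by \eqref{eq:toric}.

Let $l,l'\in\Lambda_i$ be distinct. Removing $l'$ from a minimal dependent set through both, and extending what remains, gives a set $B$ in which $l$ can be exchanged for $l'$. Hence the field generated on $G_w$ by the ratios of the $\tau_B$ contains every such $l/l'$.

Fix bases $l_{i1},\dots,l_{in_i}$ in $\Lambda_i$. Put $x_i=l_{i1}$, and $y_{ij}=l_{ij}/l_{i1}$ for $j\ge2$. The corresponding $\tau_B$ is, up to sign,
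\[
 \tau_0=dz\wedge\bigwedge_{i,j}d\log y_{ij}\wedge\bigwedge_id\log x_i .
\]
Replacing $d\log x_i$ by $d\log f$ gives an elementary form with ratio $x_i\partial_if/f$ to $\tau_0$, the derivative being taken in the coordinates $(z,y,x)$. On $G_w$ this ratio restricts to $x_i\partial_if_w/f_w$, where $f_w$ is the part of $f$ of lowest weight.

Let $J=\{i:w_i=0\}$ and $K=\C(z,y,x_i:i\in J)$. This is a subfield of $\C(G_w)$ of transcendence degree $n-k+|J|$. The facet is the sum of $\R_{\ge0}^J$ and the convex hull of the degrees in $f_w$. So $f_w$, as a polynomial over $K$ in the remaining $x_i$, has a Newton polytope of dimension $k-|J|-1$. By Lemma~\ref{lem:hessian}, the functions found generate a field of transcendence degree $n-1$. Lemma~\ref{lem:criterion} concludes.
\end{proof}

\begin{remark}
The use of the forms $\tau_B$ to study the log canonical model of a connected arrangement goes back to Hacking, Keel, and Tevelev \cite{HKT}. Lemma~\ref{lem:hessian} is a familiar nonvanishing statement for maximum likelihood degrees, for which see \cite{Huh}; we included a proof for completeness.
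\end{remark}

\section{A zeta integral with an auxiliary boundary}\label{sec:zeta}

We show that a divisor retained by $\Delta$ gives a pole of a principal value integral. No group acts in this section.

We use two lemmas from \cite{BSZ}. The first refines the classical computation in \cite[\S5.3]{Ig}. Write $dm$ for Lebesgue measure.

\begin{lemma}[{\cite[Lemma~3.1]{BSZ}}]\label{lem:mellin}
Let $y_1,\dots,y_r$ be some of the coordinates on a polydisc, and let $a_i,b_i\in\R$ with $a_i-b_i\in\Z$. The distribution
\[
 I(\mathbf v;\phi)=\int\phi\prod_{i=1}^r|y_i|^{2v_i-2}y_i^{a_i}\bar y_i^{\,b_i}\,dm,\qquad \Re v_i\gg0,
\]
continues meromorphically in $\mathbf v$. Its poles are at most simple and lie on the hyperplanes $v_i\in-\max(a_i,b_i)-\Z_{\ge0}$. If $a_i=b_i=0$, the residue along $v_i=0$ is $\pi$ times the analogous integral over $y_i=0$. The same holds when $\phi$ varies holomorphically with parameters in the space of test functions.
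\end{lemma}

\begin{lemma}[{\cite[Lemma~3.2]{BSZ}}]\label{lem:pairing}
Let $F$ be smooth and projective of dimension $m$, with a simple normal crossings divisor $B=\sum B_i$. Let $M_a,M_b$ be line bundles with logarithmic connections that extend the same unitary rank-one local system on $F\setminus B$, with real residues $a_i,b_i$. Suppose that for each $i$ with $a_i\in\Z$, exactly one of $a_i,b_i$ is positive. Let $s_i$ be the canonical section of $\OO_F(B_i)$, measured in any smooth metric. Then the value at $v=0$ of the continuation of
\[
 \int_F\prod_i\|s_i\|^{2v}\,\xi\wedge\overline{\xi'},
\]
denoted $\operatorname{Reg}\!\int_F\xi\wedge\overline{\xi'}$, defines a perfect sesquilinear pairing between the degree-$m$ hypercohomology groups of $\Omega_F^\bullet(\log B)\otimes M_a$ and $\Omega_F^\bullet(\log B)\otimes M_b$.
\end{lemma}

We also use logarithmic Akizuki--Nakano vanishing \cite[Theorem~1.3]{AMPW} in its Serre dual form. For $(F,B)$ as above and an ample $\Q$-divisor $H$ with fractional part supported on $B$,
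\begin{equation}\label{eq:AN}
 H^j\bigl(F,\Omega_F^i(\log B)(-\lceil H\rceil)\bigr)=0\qquad(i+j<m).
\end{equation}

Fix $G$ retained by $\Delta$ with $N_G>0$, and let $Z=\pi(G)$. By \cite[Theorem~10.45]{Kol} and its proof, there is a log resolution $p:Y\to S$ of $(S,\Delta_S)$ composed of blowups whose centers lie over the complement of the simple normal crossings locus. Put $\mu=\pi p$. Let $E_0,\dots,E_r$ be the components of $\mu^{-1}(\Delta)$, with $E_0$ the strict transform of $G$.

Call $x\in Z$ \emph{general} if $Z$ is smooth at $x$ and every intersection of components that involves $E_0$ is smooth over a neighborhood of $x$ in $Z$. General points form a dense open subset of $Z$. Fix one. The fiber $F$ of $E_0\to Z$ over $x$ is smooth and projective, of dimension $m$ say. The divisors $B_i=E_i|_F$ for $i>0$ have a simple normal crossings sum $B$. If $F$ is disconnected, the results above are applied on each component.

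We may replace $X$ by any affine neighborhood of $x$ on which $A$ has a reduced equation $a$. Let $\omega$ be a regular $n$-form on $X$ with no zeros outside $\Delta$. Put
\[
 \nu_i=1+\ord_{E_i}(\mu^*\omega)\ge1,\qquad N_i=\ord_{E_i}(f),\qquad
 \alpha=\nu_0/N_0,\qquad \delta_i=\nu_i-\alpha N_i .
\]
If $\omega$ has no zeros, then $\alpha=\nu_G/N_G$. Zeros of $\omega$ are allowed for the sake of Theorem~\ref{thm:lie}.

Write $\alpha=j/q$. As a rational section of $\OO_Y(K_Y+\sum E_i)^{\otimes q}$, the pullback of $f^{-j}\omega^{\otimes q}$ has divisor $q\sum\delta_iE_i$, in which $E_0$ does not appear. Choose regular functions $z_1,\dots,z_e$ near $x$ that restrict to local coordinates on $Z$. Take the residue along $E_0$, divide by $(dz_1\wedge\dots\wedge dz_e)^{\otimes q}$, and restrict to $F$. This gives a rational section $\tau$ of $\OO_F(K_F+B)^{\otimes q}$ with
\begin{equation}\label{eq:tau}
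 \Div(\tau)=q\sum_{i>0}\delta_iB_i .
\end{equation}

Give $M=\OO_F(-K_F-B)$ the logarithmic connection and the flat metric for which the local roots $\tau^{-1/q}$ are horizontal of norm one. For $C=\sum c_iB_i$, the residue of $M(C)$ along $B_i$ is $\delta_i-c_i$, and $\Omega_F^m(\log B)\otimes M(C)=\OO_F(C)$. Let $\rho=\tau^{1/q}\otimes\tau^{-1/q}$ be the $M$-valued form that corresponds to the constant function $1$.

The next lemma extends \cite[Lemmas~4.1, 4.2 and~4.5]{BSZ} to our boundary and to centers of positive dimension, by the argument given there.

\begin{lemma}\label{lem:test}
There are integers $\ell_0=0,\ell_1,\dots,\ell_r$ and a regular function $h$ on $X\setminus\Delta$ with $\ord_{E_i}(h)\ge\ell_i$ for all $i$, such that
\begin{equation}\label{eq:test}
 \max(\delta_i,\delta_i+\ell_i)>0\quad(i>0),\qquad
 \operatorname{Reg}\!\int_F\rho\wedge\overline{(h|_F)\rho}\ne0 .
\end{equation}
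\end{lemma}

\begin{proof}
\emph{An ample divisor.}
The $\Q$-divisor $Q=\Div_S(\omega)+\Delta_S-\alpha\Div_S(f)$ is $\pi$-ample and supported on $\Delta_S$. The coefficient of $E_i$ in $p^*Q$ is $\delta_i$ minus the log discrepancy of $E_i$ for $(S,\Delta_S)$. It is therefore at most $\delta_i$, and it is zero for $i=0$.

The blowups in $p$ do not touch the generic point of $G$. So some $p$-ample $\Q$-divisor $R$ is a combination of $E_1,\dots,E_r$ with nonpositive coefficients, and a small perturbation makes them all negative. For general small rational $\epsilon>0$, the divisor $T=p^*Q+\epsilon R=\sum t_iE_i$ is $\mu$-ample and satisfies
\[
 t_0=0,\qquad 0\ne t_i<\delta_i\quad(i>0).
\]

\emph{Nonvanishing of the residue class.}
Put $c_i=\lfloor\delta_i-t_i\rfloor\ge0$ and $C=\sum c_iB_i$. By \eqref{eq:tau}, the divisor $H=K_F+B-\sum(\delta_i-t_i)B_i$ is $\Q$-linearly equivalent to $T|_F$, hence ample. Moreover $M(C)=\OO_F(-\lceil H\rceil)$.

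Filter $\Omega_F^\bullet(\log B)\otimes M(C)$ by form degree. By \eqref{eq:AN}, the first page of the spectral sequence vanishes in total degree $m-1$. So $H^0(F,\OO_F(C))$ injects into the hypercohomology in degree $m$, and $[\rho]\ne0$. By GAGA the same is true for the analytic complex.

\emph{A dual class.}
Take $k$ large and divisible, and put $\ell_i=-kt_i$. If $t_i>0$, then $\delta_i>0>\delta_i+\ell_i$. If $t_i<0$, then $\delta_i+\ell_i>0$. This gives the inequalities in \eqref{eq:test}.

When $\delta_i\in\Z$, the residue of $M(C)$ on $B_i$ is $\lceil t_i\rceil$, and that of $M(kT|_F)$ is $\delta_i+\ell_i$. Exactly one of them is positive. By Lemma~\ref{lem:pairing}, some class of degree $m$ for $M(kT|_F)$ pairs nontrivially with $[\rho]$.

For large $k$ the sheaves $\Omega^i_F(\log B)\otimes M(kT|_F)$ have no higher cohomology. The class is then represented by $h_F\rho$ with $h_F\in H^0(F,\OO_F(kT|_F))$. Since $X$ is affine, Serre vanishing for the ideal sheaf of $F$ lifts $h_F$ to $h\in H^0(Y,\OO_Y(kT))$.
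\end{proof}

Let $\mathcal T=\bigcup_{c\ge0}f^{-c}\,C_c^\infty(X)$. For $\phi\in\mathcal T$ and $\Re s,\Re\lambda\gg0$, define
\[
 \zeta(s,\lambda;\phi)=\int_X|f|^{2s}|a|^{2\lambda}\,\overline h\,\phi\;\omega\wedge\overline\omega .
\]
A \emph{bump function at $x$} is a function $\chi\in C_c^\infty(X)$ with $\chi\ge0$ and $\chi(x)>0$.

\begin{lemma}[The pole of the principal value]\label{lem:pole}
The function $\zeta(s,\lambda;\phi)$ continues meromorphically to $\C^2$, and the line $\lambda=0$ is not in its polar locus. The restriction $\zeta(s;\phi)$ to this line has the following properties.
\begin{enumerate}
\item For $\phi\in C_c^\infty(X)$, the function $\zeta(s;f\phi)$ is holomorphic at $s=-\alpha$.
\item If $\chi$ is a bump function at $x$ with sufficiently small support, then $\zeta(s;\chi)$ has a pole at $s=-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back to $Y$ and use a partition of unity subordinate to charts in which each $E_i$ that appears has a coordinate $y_i$ as its equation. For $\phi\in f^{-c}C_c^\infty(X)$, each chart contributes an integral as in Lemma~\ref{lem:mellin}, with
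\[
 a_i=\delta_i-cN_i,\qquad b_i=\delta_i+\ell_i,\qquad v_i=N_i(s+\alpha)+\ord_{E_i}(a)\,\lambda ,
\]
and with a test function that is entire in $(s,\lambda)$. This gives the continuation. A polar line coming from $E_i$ could equal $\lambda=0$ only if $N_i=0$. In that case $a_i=\nu_i>0$, so $\lambda$ is negative on it.

For (1) take $c=-1$. Then $a_0=N_0>0$, and $\max(a_i,b_i)>0$ for $i>0$ by \eqref{eq:test}. No polar hyperplane contains $\mathbf v=0$.

For (2) take $c=0$. Cover $F$ by finitely many charts in which $z_1,\dots,z_e$ are among the coordinates, as is possible because $x$ is general. Cover the rest of $\mu^{-1}(x)$ by finitely many charts that miss $E_0$. These charts cover the inverse image of a neighborhood of $x$, and we fix a partition of unity there.

By \eqref{eq:test}, the only polar hyperplane through $\mathbf v=0$ is $v_0=0$, and $a_0=b_0=0$. Hence the residue of a chart integral at $s=-\alpha$ is $\pi/N_0$ times an integral over $E_0$, continued to the point where the other $v_i$ vanish. On $E_0$ the function $\chi\circ\mu$ depends only on $z$. Integrate first in the fiber coordinates. This applies a distribution, holomorphic at $\mathbf v=0$, to a test function that depends smoothly on $z$. Summing over the charts gives
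\[
 \Res_{s=-\alpha}\zeta(s;\chi)=\int_Z\chi(z)\,\Phi(z)\,dm(z),
\]
with $\Phi$ smooth near $x$ and independent of $\chi$.

On $F$ the integrand is a nonzero constant times $\rho\wedge\overline{(h|_F)\rho}$, weighted by the partition of unity and by $\prod_{i>0}|y_i|^{2v_i}$. Replacing $|y_i|$ by $\|s_i\|$ multiplies the test function by a factor that is entire in $\mathbf v$ and equals one at $\mathbf v=0$. The value at the origin is unchanged. So $\Phi(x)$ is a nonzero multiple of the regularized integral in \eqref{eq:test}. By continuity of $\Phi$, the residue is nonzero once the support of $\chi$ is small enough.
\end{proof}

\begin{remark}
The nonvanishing of a multivalued top form in twisted cohomology goes back to Deligne and Mostow on the line, and to Esnault and Viehweg in higher dimension \cite{EV}. Loeser applied it to Bernstein--Sato roots \cite{Loe}. In \cite{BSZ}, centers of positive dimension are treated by passing to transverse slices, through a lemma that requires $\alpha\le1$. We integrate along $Z$ instead, because our $\alpha$ can be larger.
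\end{remark}

\section{Averaging the Bernstein identity}\label{sec:average}

We integrate by parts in $\zeta(s;\chi)$ and prove Theorems~\ref{thm:mirror}, \ref{thm:main}, \ref{thm:newton}(1) and~\ref{thm:lie}.

For a vector field $\eta$ of type $(1,0)$, define $\dv\eta$ by $\partial(\iota_\eta\omega)=(\dv\eta)\,\omega$, and put
\[
 \dv_s\eta=f^{-s}\dv(f^s\eta)=\dv\eta+s\,\frac{\eta(f)}f .
\]
We extend $\zeta(s;\phi)$ linearly to functions $\phi\in\mathcal T[s]$.

\begin{lemma}\label{lem:stokes}
Let $\eta_0$ be an algebraic vector field on $X\setminus D$ that is tangent to $A$. Let $\eta=\phi\,\eta_0$ with $\phi\in C_c^\infty(X)$. Then $\zeta(s;\dv_s\eta)=0$.
\end{lemma}

\begin{proof}
Off $D$ the zeros of $a$ and of $\omega$ lie on $A$. By tangency, $\eta(a)/a$ and $\dv\eta$ belong to $\mathcal T$. For $\Re s,\Re\lambda\gg0$, the form $|f|^{2s}|a|^{2\lambda}\overline h\,\iota_\eta\omega\wedge\overline\omega$ is of class $C^1$ and has compact support. Stokes' theorem gives
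\[
 \zeta(s,\lambda;\dv_s\eta)=-\lambda\,\zeta\bigl(s,\lambda;\eta(a)/a\bigr).
\]
By Lemma~\ref{lem:pole}, the continuation of the right side vanishes on $\lambda=0$.
\end{proof}

The next lemma is independent of Section~\ref{sec:zeta}. For a smooth function $\theta$ on $\C^r$ and a multi-index $\gamma$, let $\partial^\gamma\theta$ be the iterated derivative in the holomorphic variables.

\begin{lemma}[An invariant Green identity]\label{lem:average}
Let a finite or connected reductive group act on a smooth affine variety $X$ with \'etale coordinates $x_1,\dots,x_n$. Suppose that $f$ and $\omega=dx_1\wedge\dots\wedge dx_n$ are semi-invariant, and that $b(s)f^s=Q(s)f^{s+1}$ for an algebraic operator $Q(s)$. Let $\sigma:X\to\C^r$ be an invariant morphism. Then there are finitely many invariant elements
\[
 \psi_\gamma\in f\,\OO(X)[s],\qquad \eta_\gamma\in\Der(\OO(X))[1/f][s]
\]
such that for every smooth function $\theta$ on $\C^r$, with $\theta_\gamma=(\partial^\gamma\theta)\circ\sigma$, one has
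\begin{equation}\label{eq:green}
 b(s)\,\theta\circ\sigma=\sum_\gamma\theta_\gamma\psi_\gamma+\sum_\gamma\dv_s(\theta_\gamma\eta_\gamma)\qquad\text{on }X\setminus D .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q^{\rm t}$ be the transpose of $Q$ with respect to $\omega$. Moving derivatives across one at a time gives $\phi\,Q(g)=g\,Q^{\rm t}(\phi)+\dv\xi(\phi,g)$, where the vector field $\xi$ is an algebraic bidifferential expression in $\phi$ and $g$. Take $g=f^{s+1}$ and $\phi=\theta\circ\sigma$, and divide by $f^s$. Since $\sigma$ is holomorphic, the chain rule gives \eqref{eq:green}, with $\psi_\gamma$ and $\eta_\gamma$ not yet invariant.

The values of the $\partial^\gamma\theta$ at a point can be prescribed freely. Hence \eqref{eq:green} holds for all $\theta$ if and only if
\begin{equation}\label{eq:system}
 \psi_\gamma+\dv_s\eta_\gamma+\sum_{j:\,\gamma_j>0}\eta_{\gamma-e_j}(\sigma_j)=
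 \begin{cases}b(s),&\gamma=0,\\0,&\gamma\ne0,\end{cases}
\end{equation}
where the $e_j$ are the standard basis vectors. The operator $\dv_s$ commutes with the group, because $f$ and $\omega$ change only by constants. Thus \eqref{eq:system} is an equivariant linear system with invariant right side, and its unknowns lie in rational representations. The Reynolds operator takes a solution to an invariant solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Choose a general point $x$ of the center of $G$, and let $W_x$ be its stabilizer. Every mirror through $x$ is a mirror of $W_x$. On a $W_x$-stable affine neighborhood, a basis of a stable complement to $\mathfrak m_x^2$ in $\mathfrak m_x$ gives coordinates at $x$ on which $W_x$ acts linearly. Shrink $X$ to a stable affine neighborhood of $x$ on which these coordinates are \'etale, the Bernstein identity for $b_f$ holds, and $A$ is principal with every component passing through $x$. Use $\omega=dx_1\wedge\dots\wedge dx_n$ in Section~\ref{sec:zeta}, so that $\alpha=\nu_G/N_G$.

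Let the components of $\sigma$ generate $\OO(X)^{W_x}$. Then $\sigma$ is finite, and $x$ is the only point in its fiber. A bump function $\theta$ at $\sigma(x)$ thus gives a bump function $\chi=\theta\circ\sigma$ at $x$, with support as small as we like.

Apply Lemma~\ref{lem:average} to $W_x$. At a point of a mirror fixed by $g\in W_x$, the value of an invariant vector field is fixed by $g$, and hence is tangent to the mirror. So Lemma~\ref{lem:stokes} applies to the coefficients of each $\eta_\gamma$, and \eqref{eq:green} gives
\begin{equation}\label{eq:final}
 b_f(s)\,\zeta(s;\chi)=\sum_\gamma\zeta(s;\theta_\gamma\psi_\gamma).
\end{equation}
Each $\psi_\gamma$ is divisible by $f$. By Lemma~\ref{lem:pole}, the right side is holomorphic at $-\alpha$, while $\zeta(s;\chi)$ has a pole there. Hence $b_f(-\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Section~\ref{sec:retained} to the nonempty arrangement $A$ of mirrors. The group $W$ permutes the spaces $V_1^*,\dots,V_k^*$. By irreducibility, they span $V^*$ and are permuted transitively. In particular $n_i=n/k$.

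The polyhedron $P(f)$ is stable under these permutations. It lies in the half-space $\sum u_i\ge d$ and meets its boundary. Averaging a point of contact shows that $(d/k,\dots,d/k)$ is a boundary point of $P(f)$. Let $w$ be the primitive inner normal of a facet through it. By \eqref{eq:toric},
\[
 \nu_{G_w}=\frac nk\sum_iw_i,\qquad N_{G_w}=\frac dk\sum_iw_i>0 .
\]
The divisor $G_w$ is retained by Lemma~\ref{lem:facet}, so Theorem~\ref{thm:mirror} gives $b_f(-n/d)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}(1)]
The polynomial $f$ is invariant under multiplication of each $x_i$ by the $k_i$-th roots of unity. The mirrors are the coordinate hyperplanes, all $n_i$ equal one, and $P(f)$ is the usual Newton polyhedron. Apply Lemma~\ref{lem:facet} and Theorem~\ref{thm:mirror}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $\fh$ be a Cartan subalgebra and $\Pi$ the product of all the roots. Let $\sigma:\fg\to\C^r$ be given by homogeneous generators of the invariants. By Chevalley's restriction theorem, $f|_\fh$ has multiplicity $d$ at the origin, and $\sigma|_\fh$ is finite with fiber $\{0\}$ over $0$. Apply Lemma~\ref{lem:average} to the adjoint action and to $b=b_f$. We restrict the resulting system \eqref{eq:system} to $\fh$.

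Let $\eta$ be an invariant vector field on $\fg\setminus D$, viewed as an equivariant map to $\fg$. At a point $y\in\fh\setminus D$, the vector $\eta(y)$ is fixed by the maximal torus and so lies in $\fh$. The restriction of $\eta$ to $\fh$ is invariant under the Weyl group, hence tangent to the arrangement $A$ of root hyperplanes.

Equivariance also gives $d\eta_y([e,y])=[e,\eta(y)]$ for $e\in\fg$. For regular $y$, the map $d\eta_y$ therefore acts on the root space of $\beta$ by the scalar $\beta(\eta(y))/\beta(y)$. Taking the trace gives
\[
 (\dv_\fg\eta)|_\fh=\dv_\fh(\eta|_\fh)+\frac{\eta(\Pi)}{\Pi}.
\]
The right side is the divergence for the form $\omega=\Pi\,dy_1\wedge\dots\wedge dy_r$ on $\fh$. Consequently \eqref{eq:system} and \eqref{eq:green} hold on $X=\fh$ for the function $f|_\fh$, the form $\omega$, and the polynomial $b_f$, with vector fields tangent to $A$.

The root system is irreducible, so its matroid is connected. By Lemma~\ref{lem:facet} with $k=1$, the divisor $G$ given by the order of vanishing at $0\in\fh$ is retained. It has $N_0=d$ and $\nu_0=r+\deg\Pi=\dim\fg$. Lemma~\ref{lem:stokes} gives \eqref{eq:final} on $\fh$, and Lemma~\ref{lem:pole} gives the root $-\dim\fg/d$.
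\end{proof}

\begin{remark}
The formula for the divergence is the infinitesimal form of Weyl's integration formula, as used in Harish-Chandra's theory of radial parts. The Bernstein--Sato polynomial of the discriminant on the quotient by a Weyl group was computed by Opdam with shift operators \cite{Opd}. That method gives every root for this particular invariant, whereas ours gives certain roots for all invariants.

Theorem~\ref{thm:mirror} can also be applied to subgroups. For instance, suppose a symmetric polynomial vanishes to order $d>0$ along $x_1=\dots=x_k$, with $k\ge2$. Lemma~\ref{lem:facet} for the mirrors of the symmetric group on $k$ letters gives the root $-(k-1)/d$.
\end{remark}

\section{Boundary terms on coordinate subspaces}\label{sec:boundary}

We prove Theorem~\ref{thm:newton}(2). Here $A$ is the union of the coordinate hyperplanes, $a=x_1\cdots x_n$, and $\omega=dx_1\wedge\dots\wedge dx_n$. For a coordinate subspace $L$, write $f_L=f|_L$. Fix a polydisc $U$ about the origin on which the local Bernstein identities of $f$ and of all nonzero $f_L$ hold.

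Fix an integer $k\ge0$. In one variable,
\[
 |x|^{2\lambda}\bar x^{-k}=\frac{\partial_x^k\bigl(|x|^{2\lambda}(x/\bar x)^k\bigr)}{(\lambda+1)\cdots(\lambda+k)} .
\]
So the left side continues to a holomorphic family of distributions of order at most $k$ on $\Re\lambda>-1$. Let $\kappa$ be its value at $\lambda=0$. The operator $x\partial_x$ acts on the family as multiplication by $\lambda$. Hence $\partial_x\kappa$ is supported at the origin, and is a finite combination of derivatives of the Dirac distribution.

Let $\kappa_L$ be the tensor product of copies of $\kappa$ over the coordinates of $L$. Let $\mathcal M_L$ be the $\C[s]$-span of the functions
\[
 s\longmapsto\bigl\langle\kappa_L,\ \phi\,f_L^{\,s+i}\,\bar f_L^{\,s+j}\bigr\rangle,
 \qquad i,j\in\Z,\quad\phi\in C_c^\infty(U\cap L),
\]
with $\mathcal M_L=0$ if $f_L=0$. Such a function is holomorphic for $2\Re s+i+j>nk$, where the argument of $\kappa_L$ is of class $C^{nk}$. Put $\mathcal M_{<L}=\sum_{L'\subsetneq L}\mathcal M_{L'}$.

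\begin{lemma}\label{lem:boundary}
Suppose $f_L\ne0$, and write $b_L(s)f_L^s=Q_L(s)f_L^{s+1}$ with $b_L=b_{f_L,0}$. Then, modulo $\mathcal M_{<L}$,
\begin{equation}\label{eq:boundary}
 b_L(s+i)\bigl\langle\kappa_L,\phi\,f_L^{\,s+i}\bar f_L^{\,s+j}\bigr\rangle
 \equiv\bigl\langle\kappa_L,\bigl(Q_L(s+i)^{\rm t}\phi\bigr)f_L^{\,s+i+1}\bar f_L^{\,s+j}\bigr\rangle .
\end{equation}
Every function in $\mathcal M_L$ continues meromorphically to $\C$. Each of its poles is congruent modulo $\Z$ to a root of $b_{L'}$ for some $L'\subset L$ with $f_{L'}\ne0$.
\end{lemma}

\begin{proof}
Take $\Re s\gg0$. The holomorphic operator $Q_L$ commutes with multiplication by $\bar f_L^{\,s+j}$ away from the zeros of $f_L$, and the resulting identity extends across these zeros by continuity. So the left side of \eqref{eq:boundary} is the value of $Q_L(s+i)^{\rm t}(\phi\kappa_L)$ on $f_L^{\,s+i+1}\bar f_L^{\,s+j}$.

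By the Leibniz rule, this distribution is $(Q_L(s+i)^{\rm t}\phi)\,\kappa_L$ plus terms $\phi_\beta\,\partial^\beta\kappa_L$ with $\beta\ne0$, where the $\phi_\beta$ are test functions depending polynomially on $s$. Let $L'\subsetneq L$ be cut out by the variables that occur in $\beta$. Then $\partial^\beta\kappa_L$ is the tensor product of $\kappa_{L'}$ with a combination of derivatives of the Dirac distribution in the normal variables. To evaluate it, one differentiates and restricts to $L'$. The result lies in $\mathcal M_{L'}$, and is zero if $f_{L'}=0$. This proves \eqref{eq:boundary}.

For the remaining assertions use induction on $\dim L$, noting that $\mathcal M_{\{0\}}=0$ because $f(0)=0$. Each application of \eqref{eq:boundary} raises $i$ by one and so enlarges the half-plane on which the main term is holomorphic. The cost is a division by $b_L(s+i)$ and an error in $\mathcal M_{<L}$. Iteration gives the continuation and the location of the poles.
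\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}(2)]
Scale $w$ to be primitive. By Lemma~\ref{lem:facet}, the divisor $G_w$ is retained by $(D+A)_{\rm red}$, and $\nu_{G_w}/N_{G_w}=\alpha$. Its center is a coordinate subspace, so it has a general point $x\in U$. Write the function of Lemma~\ref{lem:test} as $h=P/(fa)^k$, with $P$ regular near $x$. Take a bump function $\chi$ at $x$ with small support in $U$.

Continuation in $\lambda$ shows that, for $\phi$ smooth with support near $x$ and $\Re s\gg0$,
\[
 \zeta(s;\phi)=c\,\bigl\langle\kappa_{\C^n},\ \phi\,\overline P\,f^s\bar f^{\,s-k}\bigr\rangle ,
\]
where $c\ne0$ is defined by $\omega\wedge\overline\omega=c\,dm$. Multiplication by $\overline P$ commutes with holomorphic differential operators. Hence \eqref{eq:boundary} for $L=\C^n$ gives
\[
 b_{f,0}(s)\,\zeta(s;\chi)-\zeta\bigl(s;f\,Q_{\C^n}(s)^{\rm t}\chi\bigr)\in\mathcal M_{<\C^n}.
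\]
By Lemma~\ref{lem:boundary} and the hypothesis on the restrictions of $f$, the functions in $\mathcal M_{<\C^n}$ are holomorphic at $-\alpha$. So is the second term on the left, by Lemma~\ref{lem:pole}(1). Since $\zeta(s;\chi)$ has a pole there by Lemma~\ref{lem:pole}(2), we conclude that $b_{f,0}(-\alpha)=0$.
\end{proof}

\end{document}
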